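\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Capturing an Evader by Line of Sight:\\ A Tight Bound for Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evader hides in a polygon with $n$ vertices and $h$ holes. Its pursuers are exactly as fast as it is, and they learn its position only when one of them has a line of sight to it. How many pursuers does a deterministic strategy need in order to capture the evader? We prove that the worst-case answer is
\[
\Theta\bigl(\sqrt n+(nh)^{1/3}\bigr)
\]
for all $n$ and $h$, with no assumption on the shape or the scale of the polygon. In terms of $n$ alone the answer is $\Theta(n^{2/3})$, which closes the gap between the bounds $\Omega(n^{2/3})$ and $O(n^{5/6})$ of Klein and Suri. The capture time is polynomial in $n$ and the diameter. By comparison, $\Theta(\sqrt h+\log n)$ pursuers are needed merely to see the evader, and three are enough to capture an evader whose position is always known.
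\end{abstract}

\section{Introduction}

Geometric pursuit-evasion goes back to Rado's problem of a lion chasing an equally fast man in an arena. When the players take turns, the lion wins in a convex arena by a strategy that keeps it between the man and a fixed center~\cite{Sgall,IKK}. Obstacles make the lion's task harder in two ways: the man can run around them, and he can hide behind them.

Each difficulty is well understood in isolation. If the goal is only to \emph{see} an arbitrarily fast evader, then $\Theta(\sqrt h+\log n)$ pursuers are needed in the worst case for a polygon with $n$ vertices and $h$ holes~\cite{Guibas}. If the evader's position is always known and the goal is to \emph{capture} it, then three pursuers suffice and are sometimes necessary. This was proved by Klein and Suri~\cite{KS11}, and the upper bound also by Bhadauria and Isler~\cite{BI}; see~\cite{BKIS}.

Klein and Suri ended their paper by asking about the two tasks together: can $\Theta(\sqrt h+\log n)$ pursuers both find and capture the evader? They later showed that the answer is yes if the vertices are well separated compared with the length of a move, and no in general~\cite{KS12}. For unrestricted polygons they obtained the tight bound $\Theta(\sqrt n)$ when there are no holes. With holes, they proved that $\Omega(n^{2/3})$ pursuers can be necessary and that $O(n^{5/6})$ suffice~\cite{KS15}. To our knowledge neither bound has been improved since.

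\subsection{Our Contribution}

We determine the number of pursuers up to a constant factor. Let $\kappa(n,h)$, for $0\le h\le n$, be the least number of line-of-sight pursuers that have a deterministic capture strategy in every polygon with at most $n$ vertices and at most $h$ holes. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that
\[
\kappa(n,h)=\Theta\bigl(\sqrt n+(nh)^{1/3}\bigr).
\]
The main part is the upper bound. The previous one~\cite{KS15} was $O(n^{1/2}h^{1/4})$ for $1\le h\le n^{2/3}$ and $O(n^{1/3}h^{1/2})$ for larger $h$. Ours is asymptotically smaller whenever $h\to\infty$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
number of holes & $O(1)$ & $n^{1/2}$ & $n^{2/3}$ & $\Theta(n)$\\ \hline
previous upper bound & $O(n^{1/2})$ & $O(n^{5/8})$ & $O(n^{2/3})$ & $O(n^{5/6})$\\
this paper & $\Theta(n^{1/2})$ & $\Theta(n^{1/2})$ & $\Theta(n^{5/9})$ & $\Theta(n^{2/3})$
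\end{tabular}
\end{center}
In particular, the first $\sqrt n$ holes change the worst case by only a constant factor. The lower bound adapts the constructions of Klein and Suri so that they cover every value of $h$.

\subsection{Related Work}

Trapping an evader behind guarded paths is the method of Aigner and Fromme for planar graphs~\cite{AF}. It was carried over to polygons in~\cite{KS11,BI} and to more general planar domains in~\cite{BC}. In these strategies a guard follows a projection of the evader, which requires knowing where the evader is. Under line-of-sight sensing, two randomized pursuers win in every hole-free polygon~\cite{IKK}, and $O(\sqrt h)$ randomized pursuers win when there are $h\ge1$ holes~\cite{KS15}. A single deterministic pursuer wins in some special classes, such as monotone polygons with well-separated vertices~\cite{NI,Berry}.

The closest work is~\cite{KS15}. From it we take the idea of dividing the polygon into blocks with watched boundaries and then searching one block with many pursuers in a single move. The grid with notched channels behind our lower bound also comes from there. Our way of splitting a disk follows arguments based on Besicovitch's inequality~\cite{Bes} in Riemannian geometry~\cite{Pap,Bal}, which have a combinatorial counterpart in~\cite{AST}. Separators controlled by a sum of squares appear in~\cite{GM}. The new ingredients are a guard whose size grows only with the square root of the number of \emph{nearby} vertices, and a metric that measures the price of such guards and in which every polygon behaves like a surface of area $O(n)$.

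\section{The Problem Formulation}

The environment $P$ is a closed connected region bounded by $h+1$ disjoint simple polygons, with $n$ vertices in total. We write $|xy|$ for Euclidean distance, $d(x,y)$ for shortest path distance in $P$, and $B(x,r)=\{y\in P: d(x,y)\le r\}$. Shortest paths are polygonal and bend only at vertices of $P$. We put $\Delta=1+\max_{x,y}d(x,y)$. A point $x$ \emph{sees} $y$ if the segment $xy$ lies in $P$.

The game is played in rounds. First the evader moves along a path of length at most one while the pursuers stand still. Then each pursuer moves along a path of length at most one while the evader stands still. The evader, whose position we denote by $e$, is \emph{captured} if a pursuer reaches it during the pursuers' move. On its own move it may pass through pursuers unharmed.

The pursuers know $P$ and share their observations. They observe $e$ exactly at those moments when one of them sees it, and we call such a moment a \emph{sighting}. Sensing is continuous: a pursuer can see the evader go by during the evader's move, and it can react to a sighting during its own move. Both conventions are needed for any sublinear bound, as we explain at the end of Section~\ref{sec:lower}. A deterministic strategy must succeed against every trajectory of the evader, so the evader may be assumed to know everything about the pursuers.

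\subsection{The High Level Strategy for Capture}

Throughout the upper bound we use the parameter
\[
t=\max\{1,(h^2/n)^{1/3}\},\qquad\text{for which}\qquad
h/t+\sqrt{tn}=O\bigl(\sqrt n+(nh)^{1/3}\bigr).
\]
We first post $O(h/t)$ pursuers who never move again. Suppose that a point $x$ has $s$ vertices within distance one. We show that a further $O(\sqrt{t(1+s)})$ pursuers, called a \emph{station}, can then capture the evader whenever it stops near $x$. A curve lined with stations cannot be crossed. Far from the vertices no stations are needed, because there a well-chosen segment of any length can be guarded by three pursuers.

Next we draw a planar graph over $P$ and give each edge a \emph{cost}, which is roughly the number of pursuers needed to guard it divided by $\sqrt t$. We prove that in the cost metric the graph is covered by balls whose squared radii sum to $O(n)$. It follows that a region with boundary cost $O(\sqrt n)$ can always be split into two regions obeying the same bound. Thus $O(\sqrt{tn})$ pursuers can shrink the evader's region to a single convex face, where one more pursuer captures it.

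\subsection{Walls, Blocks and Separators}

Rotate $P$ so that its vertices have distinct $x$-coordinates. The \emph{wall} of a vertex is the maximal vertical segment in $P$ that contains it, possibly a single point. The walls are disjoint, and removing them cuts $P$ into trapezoids, some of which may be triangles. Let $\Gamma$ be the graph with one node for each wall, and with one edge for each trapezoid joining its left and right walls. We identify a node with its wall and with the vertex of $P$ on that wall. The graph $\Gamma$ is connected and planar, with maximum degree at most three. It is homotopy equivalent to $P$, so it has $n-1+h$ edges.

For a set $Z$ of walls, a \emph{$Z$-block} is a connected component of $P$ with the walls of $Z$ removed. A block corresponds either to a component of $\Gamma-Z$ together with its incident edges, or to a single edge with both ends in $Z$. A wall of $Z$ \emph{borders} a block if it meets the closure of that block. Each wall borders at most three blocks. A wall is \emph{watched} if a stationary pursuer, its \emph{watcher}, stands on it. The evader cannot touch a watched wall without being sighted.

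We use three published results.
\begin{enumerate}
\item[(F1)] A planar graph with $m$ nodes has a set of $O(\sqrt m)$ nodes whose removal leaves components with at most $2m/3$ nodes~\cite{LT}. Consequently its treewidth is $O(\sqrt m)$.
\item[(F2)] For $1\le r\le m$, the edges of a planar graph with $m$ nodes can be partitioned into $O(m/r)$ regions, each with $O(r)$ nodes, of which $O(\sqrt r)$ are shared with other regions~\cite{Fred}.
\item[(F3)] A polygon with holes and $n$ vertices has a triangulation, with additional vertices allowed, into $O(n)$ triangles with no angle larger than $\pi/2$~\cite{BMR}.
\end{enumerate}

\section{Proof of Sufficiency of $O(\sqrt n+(nh)^{1/3})$ Pursuers}

We begin with what the pursuers can learn about the evader's position. We then build the two kinds of guards, and finally choose the curves on which to place them. All implied constants are absolute.

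\subsection{Finding and Tracking the Evader}

The first lemma is a weak form of the detection theorem of~\cite{Guibas}. We include the proof for the sake of the time bound.

\begin{lemma}\label{lem:sweep}
A team of $O(\sqrt n)$ pursuers, starting anywhere, can force a sighting within $O(n\Delta)$ rounds.
\end{lemma}

\begin{proof}
We describe how to search a block whose bordering walls are watched, starting with the whole of $P$. If the block is a single trapezoid, one pursuer enters it and sees all of it. Otherwise the block contains $m\ge1$ nodes of $\Gamma$. Place watchers on a nonempty separator of these nodes given by (F1), search the resulting smaller blocks one after another, and then release these watchers. Until it is sighted, an evader in one of the smaller blocks has to stay there, so by induction it is sighted.

At most $1+\sum_{i\ge0}O(\sqrt{(2/3)^in})=O(\sqrt n)$ pursuers are busy at any time. Each wall and each trapezoid is assigned a pursuer once, and that pursuer arrives within $O(\Delta)$ rounds.
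\end{proof}

\begin{lemma}\label{lem:track}
Suppose that the walls of $Z$ are watched and that the evader is then sighted. At every later time, as long as the watchers stay, either the evader is on a wall of $Z$, or the pursuers can name at most three $Z$-blocks one of which contains it.
\end{lemma}

\begin{proof}
If the evader has touched no wall of $Z$ at or since the sighting, it is still in the block where it was sighted. Otherwise the pursuers know the last wall of $Z$ that it touched. The evader is on that wall or in a block bordered by it.
\end{proof}

We now choose the walls that are watched for the entire game.

\begin{lemma}\label{lem:global}
There is a set $Z_0$ of $O(h/t)$ walls such that $\Gamma-Z_0$ has treewidth $O(t)$ and every $Z_0$-block is bordered by $O(t)$ walls.
\end{lemma}

\begin{proof}
If $h\le1$, take $Z_0=\emptyset$. Otherwise repeatedly delete nodes of degree one from $\Gamma$, and then suppress the nodes of degree two. The result is a connected cubic planar multigraph $K$ with $2h-2$ nodes. We recover $\Gamma$ from $K$ by subdividing edges and attaching trees at the subdividing nodes.

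Since $1\le t^2\le h$, we can apply (F2) with $r=\lceil t^2\rceil$ to the simple graph underlying $K$. Let $Z_0$ be the set of nodes that lie in more than one region. Then $|Z_0|=O(h/t^2)\cdot O(t)=O(h/t)$. A component of $K-Z_0$ lies, with all its neighbors, in one region. It therefore has $O(t)$ neighbors in $Z_0$, and by (F1) it has treewidth $O(t)$. Subdividing edges, including loops and parallel edges, and attaching trees cannot raise the treewidth above the larger of two and its old value. This proves both claims for blocks that contain a node of $K$. Any other block comes from a single edge of $K$ with trees attached, so it has no cycle and at most two bordering walls.
\end{proof}

Once $Z_0$ is watched, any given set of vertices can be split into small groups at a price that depends only on $t$ and the size of the set.

\begin{lemma}\label{lem:local}
Let $S$ be a set of $s\ge t$ vertices of $P$, and let $r=\sqrt{ts}$. There is a set of walls $Z\supseteq Z_0$ with $|Z\setminus Z_0|=O(r)$ such that every $Z$-block contains at most $r$ vertices of $S$ and is bordered by $O(r)$ walls.
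\end{lemma}

\begin{proof}
Take a rooted tree decomposition of $\Gamma-Z_0$ with bags of size $O(t)$, and start with $Z=Z_0$. While more than $r$ nodes of $S$ remain in the decomposition, choose a lowest bag whose subtree contains more than $r$ of them. Add this bag to $Z$, and delete from all bags every node that occurs in its subtree. The deleted nodes outside the bag have no neighbors among the remaining nodes. Each component that they form lies in the subtree of one child of the bag, and so has at most $r$ nodes of $S$.

There are at most $s/r$ steps, so $|Z\setminus Z_0|=O(ts/r)=O(r)$. Every $Z$-block lies in one $Z_0$-block. It is therefore bordered by $O(t)+O(r)$ walls, and $t\le r$.
\end{proof}

\subsection{Guarding the Neighborhood of a Point}

From now on the walls of $Z_0$ are watched. For $x\in P$, let $s(x)$ be the number of vertices of $P$ in $B(x,1)$.

\begin{lemma}\label{lem:station}
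For every $x\in P$ there is a team of $O\bigl(\sqrt{t(1+s(x))}\bigr)$ pursuers, called the \emph{station} at $x$, with the following property. Suppose that the team has taken up its positions and that the evader has then been sighted. In every later round, if the evader ends its move in $B(x,3/4)$, it is captured in that round.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices of $P$ in $B(x,1)$, and let $s=|S|$. Call a point $v$ a \emph{vantage point} if $v$ sees $e$ and $d(x,v)+|ve|\le1$. We claim that after each move of the evader, the pursuers can write down a list of $O(\sqrt{t(1+s)})$ points that includes a vantage point whenever $d(x,e)\le3/4$.

If $s<t$, use the list $S\cup\{x\}$. It contains the point at which the last segment of a shortest path from $x$ to $e$ begins.

If $s\ge t$, take $Z$ from Lemma~\ref{lem:local}, and let the team supply watchers for $Z\setminus Z_0$. For each wall $\omega\in Z$, the set $\omega\cap B(x,1)$ lies in a segment of length at most two. Choose at most $17$ points of $\omega$, its \emph{portals}, so that every point of this set is within $1/8$ of a portal. If $e$ is on a wall of $Z$, its position is known and the list is $\{e\}$. Otherwise Lemma~\ref{lem:track} supplies at most three blocks. The list consists of $x$, the vertices of $S$ in these blocks, and the vertex and portals of each wall that borders one of them. It has $O(\sqrt{ts})$ entries.

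To verify the claim, let $A$ be the block containing $e$, and let $\gamma$ be a shortest path from $x$ to $e$, of length at most $3/4$. If $\gamma$ meets no wall of $Z$, it lies in $A$. Its last segment then begins at $x$ or at a vertex in $S\cap A$, and this is a listed vantage point.

Otherwise let $z$ be the last point of $\gamma$ on a wall of $Z$. This wall borders $A$ and has a portal $q$ with $|qz|\le1/8$. Let $\hat A$ be the union of $A$ and its bordering walls. This is a finite union of closed trapezoids and segments, and it contains a path from $q$ through $z$ to $e$ of length at most $1/8+d(z,e)$. Every point of $\hat A$ that is not a vertex of $P$ has a convex neighborhood in $\hat A$. Indeed, near such a point $P$ is convex, and $\hat A$ coincides with $P$, or with its intersection with a vertical line, or with its intersection with a closed half-plane. Hence a shortest path from $q$ to $e$ \emph{within $\hat A$} bends only at vertices of $P$. Let $v$ be the point at which its last segment begins. Then $v$ sees $e$, and
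\[
d(x,v)+|ve|\ \le\ d(x,q)+\tfrac18+d(z,e)\ \le\ d(x,z)+\tfrac14+d(z,e)\ \le\ 1 .
\]
The point $v$ is the portal $q$, or the vertex of a bordering wall, or a vertex in $A$. In the last case $v\in S$, since $d(x,v)\le1$. So $v$ is on the list, and the claim holds.

The rest of the team consists of two squads that start at $x$, each large enough to assign one pursuer to every entry of a list. In each round one squad \emph{raids}. For each listed $v\in B(x,1)$, a member walks from $x$ to $v$ along a shortest path. If it sees the evader from $v$ and has enough of its move left, it continues straight to the evader. Meanwhile the other squad returns to $x$ by retracing its raid of the previous round. Thus a raid takes place in every round, and the station never has to know whether the evader is close. By the claim, the raid succeeds whenever $d(x,e)\le3/4$.
\end{proof}

\subsection{Guarding Long Edges}

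Stations alone are not enough, because lengths in $P$ are not bounded in terms of $n$. Fix a triangulation $T$ as in (F3). We call its vertices \emph{sites}, and denote the set of sites by $V$. It includes the vertices of $P$ and has size $N=O(n)$.

\begin{lemma}\label{lem:nearest}
If $y$ lies in a triangle of $T$, then $d(y,V)$ is the Euclidean distance from $y$ to the nearest corner of that triangle. If $y$ lies on an edge $ab$ of $T$, then $d(y,V)=\min\{|ya|,|yb|\}$.
\end{lemma}

\begin{proof}
On each triangle let $\rho(y)$ be the distance from $y$ to the nearest corner. Suppose that $y$ is on the side $ab$ of a triangle $abc$. The angle at $c$ is not obtuse, so $c$ is outside the open disk with diameter $ab$. That disk contains the open disk with center $y$ and radius $\min\{|ya|,|yb|\}$, and therefore $\rho(y)=\min\{|ya|,|yb|\}$. It follows that the definitions of $\rho$ on adjacent triangles agree. The function $\rho$ is $1$-Lipschitz on each triangle, and hence along every polygonal path in $P$. It vanishes on $V$, so $\rho(y)\le d(y,V)$. The reverse inequality is clear.
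\end{proof}

\begin{definition}
{\bf (Middle.)} An edge of $T$ is \emph{long} if its length exceeds four. The \emph{middle} of a long edge consists of its points at distance at least two from both ends.
\end{definition}

A middle can be guarded by following a projection of the evader, as in the complete information game, because the projection can be computed from what a single pursuer sees.

\begin{lemma}\label{lem:patrol}
Three pursuers can ensure, after $O(\Delta)$ rounds, that an evader who touches a given middle is captured in the same round.
\end{lemma}

\begin{proof}
Let the long edge be $ab$, with midpoint $m$ and length $2\ell$. Define $f(y)=\min\{\ell,d(m,y)\}$, a $1$-Lipschitz function on $P$. One pursuer stands at $m$. If it sees $e$, then $d(m,e)=|me|$. If it does not, a shortest path from $m$ to $e$ passes through a site, and $f(e)=\ell$ by Lemma~\ref{lem:nearest}. So the pursuers always know $f(e)$.

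A second pursuer $p$ keeps to the point of $ma$ at distance $f(e)$ from $m$. To get there, it starts at $m$ and walks toward $a$ at full speed until this point is within one step. The point moves at most one unit per round, so it cannot pass $p$ without being within one step. Thus $p$ reaches it within $\ell+1$ rounds and can follow it afterwards. The third pursuer does the same on $mb$.

Now suppose that the evader moves from $e$ to $e'$ through a point $z$ of the middle, say with $z\in ma$. Then $|pz|=|f(e)-f(z)|\le d(e,z)\le1$, and so
\[
d(p,e')\le d(e,z)+d(z,e')\le1 .
\]
Also $d(p,V)\ge d(z,V)-|pz|\ge1$ by Lemma~\ref{lem:nearest}. A shortest path from $p$ to $e'$ therefore has no bend. So $p$ sees the evader and captures it.
\end{proof}

\subsection{Geometric Structure of Guarded Cycles}

We now construct the graph whose cycles the pursuers will guard. A \emph{link} is a segment in $P$ of length at most four that joins two sites and has no site in its interior. Every edge of $T$ is either long or a link. Draw all links and all long edges. Place a vertex at every site, at every crossing, and at both ends of every middle. Each point of a link is within distance two of a site, so by Lemma~\ref{lem:nearest} no link meets the interior of a middle. Each middle is thus a single edge of the drawing. Subdivide the other edges, using $O(1)$ further points on each link or long edge, so that they have length at most $1/8$, and call them \emph{short}.

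Let $G_0$ be the resulting plane graph. It has $O(n^4)$ vertices. Every point of a short edge is within distance two of a site. Every vertex is joined to a site by a path of short edges of total length at most two. A link that enters the interior of a triangle of $T$ crosses it completely, so the faces of $G_0$ inside $P$ are convex.

Regard $P$ as a subset of the sphere. In each of the $h+1$ components of its complement put a new vertex, and join it by \emph{virtual} edges to all vertices of $G_0$ on the boundary of that component. Call the resulting graph $G$. It has $O(n^4)$ faces, each bounded by a cycle, and the faces outside $P$ have three edges. Here and below, cycles are simple.

\begin{definition}
{\bf (Weight and Cost.)} The \emph{weight} of a vertex $u$ of $G_0$ is
\[
w(u)=\sqrt{|V\cap B(u,2)|},
\]
so that $1\le w(u)\le\sqrt N$. The other vertices of $G$ have weight one. The \emph{size} of an edge is its length if it is short, and one if it is a middle or is virtual. The \emph{cost} of an edge $uv$ is its size times $\max\{w(u),w(v)\}$. The cost of a path or cycle is the sum of the costs of its edges.
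\end{definition}

We say that a cycle of $G$ is \emph{guarded} if an evader who touches it during a move is captured by the end of that round.

\begin{lemma}\label{lem:cycle}
A team of $O\bigl(\sqrt t\,(\cost(C)+\sqrt n)\bigr)$ pursuers, starting anywhere, can guard a cycle $C$ of $G$ after $O(n\Delta)$ rounds, and can keep it guarded indefinitely.
\end{lemma}

\begin{proof}
Each vertex of $G_0$ has at most one virtual edge, so $C\cap P$ is the union of the middles and short edges of $C$. Each middle has cost at least one, and we give it three pursuers as in Lemma~\ref{lem:patrol}.

Orient $C$ and divide its short edges into maximal consecutive runs. If all edges are short, there is one run, which starts at an arbitrary vertex. Put a station at the first vertex of each run. Then walk along the run, and put a new station at each vertex at which the length walked since the previous station first reaches or exceeds $1/8$. Every point of the run is within distance $1/4$ of a station.

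To count pursuers, note that a vertex $u$ of $G_0$ with $d(u,x)\le1$ has $B(x,1)\subseteq B(u,2)$, and hence
\[
\sqrt{1+s(x)}\le\sqrt2\,w(u).
\]
If the station at $x$ is not the first of its run, this holds for every vertex $u$ on the stretch from the previous station to $x$. The stretch has length at least $1/8$, so $\sqrt{1+s(x)}$ is at most $8\sqrt2$ times its cost. For the first station of a run, take $u=x$. Here $w(x)$ is at most the cost of the non-short edge preceding the run, or at most $\sqrt N$ if $C$ has no such edge. No edge is charged twice. The sum of $\sqrt{1+s(x)}$ over all stations is therefore $O(\cost(C)+\sqrt N)$, and Lemma~\ref{lem:station} gives the stated number of pursuers.

When everyone is in place, $O(\sqrt n)$ further pursuers force a sighting by Lemma~\ref{lem:sweep}. After this the stations operate in every round, and we let one such round pass. Suppose that the evader later moves from $e$ to $e'$ through a point $z$ on a short edge of $C$. One of $e$ and $e'$ is within distance $1/2$ of $z$, and hence within distance $3/4$ of a station. It is not $e$, or the evader would have been captured in the previous round. So it is $e'$, and the evader is captured in this round.
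\end{proof}

View each edge of $G$ as an interval whose length is its cost, and let $\delta$ be the resulting shortest path metric on the points of $G$. The next lemma is the central estimate. Summing $w(u)^2$ over all sites would not give it, since that sum can be of order $n^2$.

\begin{lemma}\label{lem:cover}
Let $L=70\sqrt N$. The boundary of every face of $G$ has cost at most $L$. Moreover, there are a set $X$ of vertices and radii $r_c>0$ for $c\in X$, with
\[
\sum_{c\in X}r_c^2\le L^2,
\]
such that the boundary of every face lies in one of the balls $U_c=\{y\in G:\delta(c,y)\le r_c\}$.
\end{lemma}

\begin{proof}
We select $X$ as in the Vitali covering lemma. Scan the vertices of $G_0$ in order of non-increasing weight, and put $u$ into $X$ if $V\cap B(u,2)$ is disjoint from $V\cap B(c,2)$ for every $c$ already in $X$. Disjointness gives $\sum_{c\in X}w(c)^2\le N$. We set $r_c=70\,w(c)$.

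For each vertex $u$ of $G_0$ there is a vertex $c(u)\in X$, possibly $u$ itself, such that $w(c(u))\ge w(u)$ and some site $v$ is within distance two of both. Now $u$ is joined to a site $u_0$ by short edges of total length at most two. Since $d(u_0,v)\le4$, a shortest path in $P$ from $u_0$ to $v$ is a union of links. The same applies to $c(u)$. Hence $u$ and $c(u)$ are joined by a path $\Pi_u$ of short edges of total length at most $12$.

This path may be expensive, because it may pass through much heavier vertices. In that case we use the center that serves one of those vertices. Precisely, we claim that for every vertex $u$ of $G_0$ there is a $c\in X$ with
\begin{equation}\label{eq:center}
w(u)\le w(c)\qquad\text{and}\qquad \delta(u,c)+24\,w(u)\le48\,w(c).
\end{equation}
We use induction in order of decreasing weight. Let $u'$ be a heaviest vertex of $\Pi_u$, so that $\cost(\Pi_u)\le12\,w(u')$. If $w(u')\le2\,w(c(u))$, then $c=c(u)$ satisfies~\eqref{eq:center}. Otherwise $w(u')>2\,w(u)$, and by induction~\eqref{eq:center} holds for $u'$ and some $c\in X$. The same $c$ works for $u$, because
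\[
\delta(u,c)+24\,w(u)\ \le\ 12\,w(u')+\delta(u',c)+12\,w(u')\ \le\ 48\,w(c).
\]

Next we show that the sizes of the edges of any face $F$ sum to less than $41$. This is clear for a face outside $P$. A face inside $P$ is convex and lies in a triangle of $T$, so it has at most three middles. By Lemma~\ref{lem:nearest}, its short edges are covered by the three Euclidean disks of radius two about the corners of that triangle. The part of a convex curve inside such a disk has length at most $4\pi$. The sum of the sizes is thus at most $3+12\pi<41$.

Finally, let $u$ be a heaviest vertex of $F$, which we may take in $G_0$. Then $\cost(\partial F)\le41\,w(u)\le L$. With $c$ as in~\eqref{eq:center}, every point of $\partial F$ is within $\delta$-distance $48\,w(c)+\frac{41}2w(u)\le r_c$ of $c$.
\end{proof}

\subsection{Shrinking and Capturing}

\begin{definition}
{\bf (Trap.)} A \emph{trap} is a closed topological disk on the sphere whose boundary is a cycle of $G$ of cost at most $33L$. A \emph{chord} of a trap is a path of $G$ that joins two distinct boundary vertices and otherwise lies in the interior of the trap.
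\end{definition}

A chord divides a trap into two disks, each with fewer faces. The next lemma lets us repeat this division without ever exceeding the bound on the boundary cost. Its proof is Besicovitch's length--area argument, with $\sum r_c^2$ in the role of area.

\begin{lemma}\label{lem:split}
Every trap with at least two faces has a chord that divides it into two traps.
\end{lemma}

\begin{proof}
Let $D$ be the trap and $C$ its boundary. Suppose first that $\cost(C)\le32L$. Take a face $F$ in $D$ with an edge on $C$. The cycle $\partial F$ differs from $C$ and shares at least two vertices with it, so it contains a chord. This chord has cost at most $L$, and both resulting disks are traps.

Now suppose that $\cost(C)>32L$. If some chord costs no more than each of the two arcs of $C$ between its ends, then both resulting disks have boundary cost at most $\cost(C)$, and we are done. We assume that there is no such chord and derive a contradiction.

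Let $\delta_D$ be the shortest path metric of $G\cap D$ with respect to cost. Any chord in a path can be replaced by a cheaper arc of $C$. Hence, for two points of $C$, the distance $\delta_D$ equals the distance along $C$. Cut $C$ into four consecutive arcs $I_1,\dots,I_4$ of equal cost $q>8L$, where the cut points may lie inside edges. For $y\in G\cap D$ define
\[
\varphi(y)=\bigl(\min\{q,\delta_D(y,I_1)\},\ \min\{q,\delta_D(y,I_2)\}\bigr)\in[0,q]^2 .
\]
This map is $1$-Lipschitz from $\delta_D$ to the maximum norm. Extend it continuously over each face $F$ of $D$ by coning, so that $\varphi(F)$ lies in the convex hull of $\varphi(\partial F)$. The first coordinate of $\varphi$ is $0$ on $I_1$ and $q$ on $I_3$. The second is $0$ on $I_2$ and $q$ on $I_4$. By the Poincar\'e--Miranda theorem, $\varphi(D)$ is the whole square $[0,q]^2$.

Consider a face $F$ of $D$, and a ball $U_c\supseteq\partial F$ given by Lemma~\ref{lem:cover}. Suppose that $U_c$ meets $C$. Then a point of $\partial F$ is joined to $C$ by a path of cost at most $2r_c\le2L$. Up to its first point $z$ on $C$, this path lies in $D$. Since $\cost(\partial F)\le L$, all of $\partial F$ is within $\delta_D$-distance $3L$ of $z$. So $\varphi(F)$ lies within distance $3L$ of $\varphi(z)$, which is on the boundary of the square. In this case $\varphi(F)$ misses the open square $(3L,q-3L)^2$.

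Suppose instead that $U_c$ misses $C$. Being connected, it lies in $D$. It contains a shortest path from $c$ to each of its points, so $\delta_D(c,y)\le r_c$ for every $y\in\partial F$. In this case $\varphi(F)$ lies in the axis-parallel square of side $2r_c$ centered at $\varphi(c)$.

It follows that $(3L,q-3L)^2$ is covered by squares of total area at most $4\sum_{c\in X}r_c^2\le4L^2$. But its area is $(q-6L)^2>4L^2$, a contradiction.
\end{proof}

For the endgame we use the classical lion's strategy~\cite{Sgall,IKK}.

\begin{lemma}\label{lem:lion}
If the evader stays in a known convex polygon $F\subseteq P$, one pursuer captures it in $O(\Delta^2)$ rounds.
\end{lemma}

\begin{proof}
The pursuer $p$ walks to a point $o\in F$. From then on it stays in $F$, where it sees the evader, and it ends each move on the segment $oe$. Choose coordinates with $o=(0,0)$, $p=(a,0)$ and $e=(b,0)$, where $0\le a<b$. Let the evader move to $e'=(x,y)$. If $|pe'|\le1$, it is captured. Otherwise $|pe'|>|ee'|$, which gives $x>a$. The point $(a,ay/x)$ of $oe'$ is within distance $|y|\le1$ of $p$. Between this point and $e'$ there is therefore a point $p'$ with $|pp'|=1$, and the pursuer moves there. The first coordinate of $p'$ is at least $a$, so $|op'|^2\ge|op|^2+1$. This can happen at most $\Delta^2$ times.
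\end{proof}

The upper bound now follows by putting the lemmas together.

\begin{theorem}\label{thm:upper}
In every polygon with $n$ vertices and $h$ holes, $O(\sqrt n+(nh)^{1/3})$ line-of-sight pursuers have a deterministic strategy that captures an equally fast evader. The capture takes $O(n^5\Delta+\Delta^2)$ rounds.
\end{theorem}

\begin{proof}
Place $O(h/t)$ watchers on $Z_0$. By Lemma~\ref{lem:cycle}, a team of $O(\sqrt{tn})$ pursuers can guard the boundary of any trap. We use three such teams, together with $O(\sqrt n)$ pursuers for Lemma~\ref{lem:sweep}. The total is $O(h/t+\sqrt{tn})=O(\sqrt n+(nh)^{1/3})$.

The pursuers maintain a trap $D$ that contains the evader and has a guarded boundary. Initially $D$ is the sphere minus one open face outside $P$. This is a trap by Lemma~\ref{lem:cover}, and it contains all of $P$.

While $D$ has at least two faces, divide it into traps $D_1$ and $D_2$ by Lemma~\ref{lem:split}. One team continues to guard $\partial D$ while the other two take up the guarding of $\partial D_1$ and $\partial D_2$. Once they are ready, the evader can no longer pass between $D_1$ and $D_2$ without being captured. The pursuers then force a sighting by Lemma~\ref{lem:sweep}, which tells them which of the two traps contains the evader. That trap becomes the new $D$, and the two teams not guarding it are released.

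Each such phase takes $O(n\Delta)$ rounds and reduces the number of faces of $D$. After $O(n^4)$ phases, $D$ is a single face. An evader that is still free has to stay in its interior, so this face lies inside $P$ and is convex. A released pursuer now captures the evader by Lemma~\ref{lem:lion}.
\end{proof}

\section{Necessity of $\Omega(\sqrt n+(nh)^{1/3})$ Pursuers}\label{sec:lower}

Klein and Suri~\cite{KS15} proved the lower bounds $\Omega(\sqrt n)$ without holes and $\Omega(n^{2/3})$ with holes. We give a two-parameter variant of their constructions that matches Theorem~\ref{thm:upper} for all $h$.

Fix integers $1\le a\le b$, and start with a grid graph with $a$ rows and $ab$ columns. To the top vertex of each column attach a path with $b$ new vertices, called a \emph{channel}. To each of these new vertices attach a path with four edges, called a \emph{pocket}, whose far end is its \emph{tip}. The resulting planar graph $H$ has maximum degree at most four, at most $6ab^2$ vertices, and $(a-1)(ab-1)$ bounded faces.

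Draw $H$ with straight edges as follows. Put the grid at the points $(i,j)$ with $1\le i\le ab$ and $1\le j\le a$. Put the channel of column $i$ at the points $(i+\frac l{2b},a+\frac l{2b})$ with $1\le l\le b$. Shrink this drawing until its total length is less than $1/20$. Then draw each pocket vertically upward, with a first edge of length $1/3$ and three further edges of length $1/100$. Finally perturb the vertices very slightly, so that the drawing is still plane and no three vertices are collinear. A simple path from a tip to a grid vertex then has length less than $0.45$.

Let $P_\varepsilon$ be the Minkowski sum of the drawing with a square of side $\varepsilon$ centered at the origin. Each edge becomes a convex \emph{corridor}. For small $\varepsilon$, two corridors meet only if their edges share a vertex, and then only near that vertex. So $P_\varepsilon$ is a polygon with $O(ab^2)$ vertices and $(a-1)(ab-1)$ holes.

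\begin{lemma}\label{lem:blind}
For sufficiently small $\varepsilon$, a stationary pursuer in $P_\varepsilon$ sees points of at most $49$ edges of $H$, and a moving pursuer sees at most two tips in the course of one move.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be edges such that no edge of $H$ meets both. We claim that for small $\varepsilon$, no point in the corridor of $f$ sees a point in the corridor of $g$. Otherwise, letting $\varepsilon\to0$ along a suitable sequence, we obtain a segment contained in $H$ that joins $f$ to $g$. No three vertices are collinear, so this segment lies in a single edge, which is a contradiction. Each edge meets at most seven edges, counting itself, and the first assertion follows.

By the same claim, a point that sees a tip lies in the corridor of one of the last three edges of that pocket. A path between such points for two different pockets has to traverse the first corridors of both pockets. Each of these has length close to $1/3$, so the path is longer than $1/2$. Seeing three tips therefore requires a path longer than one.
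\end{proof}

\begin{theorem}\label{thm:lower}
For all $n\ge3$ and $0\le h\le n$, there is a polygon with at most $n$ vertices and at most $h$ holes in which every deterministic capture strategy needs $\Omega(\sqrt n+(nh)^{1/3})$ line-of-sight pursuers.
\end{theorem}

\begin{proof}
We first show that the evader escapes forever from $k<ab/98$ pursuers in $P_\varepsilon$. It starts every round at a tip.

At the start of a round, mark each edge of $H$ that has a point visible to some pursuer. By Lemma~\ref{lem:blind}, fewer than $ab/2$ edges are marked. Divide the grid into $b$ disjoint $a\times a$ subgrids, each taken with its channels and pockets. One of them has fewer than $a/2$ marked edges. It therefore has a row with no marked edge, and more than $a/2$ columns that have no marked edge even when their channels and pockets are included. Let $U$ be the union of this row and these columns, channels and pockets. Then $U$ is connected, no pursuer sees any point of it, and it contains more than $ab/2>2k$ tips.

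The evader walks in $H$ to a fixed grid vertex of $U$, and then inside $U$ to a tip. The total length is less than $0.9$. The first part of this move is the same for every choice of tip and the second part is invisible, so the pursuers' observations do not depend on the choice. Their strategy thus determines the paths that they will follow on their next move for as long as they sight nothing. By Lemma~\ref{lem:blind}, at most $2k$ tips are visible from these paths. The evader chooses some other tip of $U$. It is not sighted during the pursuers' move, so it is not captured, and the argument repeats.

It remains to choose $a$ and $b$. Let $c_0\ge1$ be a constant such that $P_\varepsilon$ has at most $c_0ab^2$ vertices, and put $\nu=n/c_0$. We may assume that $\nu\ge1$, since otherwise the bound is a constant. If $h\le\sqrt\nu$, take $a=1$ and $b=\lfloor\sqrt\nu\rfloor$. There are no holes and $ab=\Omega(\sqrt n)$, which is the required bound in this range. If $h>\sqrt\nu$, put $\eta=\min\{h,\nu\}\ge h/c_0$ and take
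\[
a=\lfloor(\eta^2/\nu)^{1/3}\rfloor,\qquad b=\lfloor(\nu^2/\eta)^{1/3}\rfloor .
\]
Then $1\le a\le b$. We have $ab^2\le\nu$ and $a^2b\le\eta$, so there are at most $n$ vertices and at most $h$ holes. Finally $ab\ge(\nu\eta)^{1/3}/4=\Omega((nh)^{1/3})$, and in this range $(nh)^{1/3}=\Omega(\sqrt n)$.
\end{proof}

The hole-free polygon with $a=1$, which has $b^2=\Theta(n)$ tips, also explains the two sensing conventions of the game. Suppose that there are fewer than $b^2/2$ pursuers. If they could not see during the evader's move, the evader could walk directly to a tip that they were not about to inspect. If they could not react during their own move, it could walk to a tip that is currently unseen, and then to an unseen point nearby that lies on none of their next paths. In either case $\Omega(n)$ pursuers would be needed.

\section{Closing Remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\kappa(n,h)=\Theta(\sqrt n+(nh)^{1/3})$. This settles the worst-case number of pursuers for simultaneous localization and capture, the problem raised in~\cite{KS11}. With a linear number of holes, capture alone takes three pursuers, detection alone takes $\Theta(n^{1/2})$, and the two together take $\Theta(n^{2/3})$. The polygons of Theorem~\ref{thm:lower} have diameter less than one. So, up to a constant factor, the hardest environments are among those that the evader can cross in a single move.

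Two questions remain. We made no attempt to optimize the capture time, and it would be interesting to know how quickly an optimal number of pursuers can win. Also, our lower bound packs all $n$ vertices into one unit ball, whereas $O(\sqrt h+\log n)$ pursuers suffice when the vertices are well separated~\cite{KS12}. We do not know the tight bound between these extremes, when each unit ball contains at most a given number of vertices.

\end{document}
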